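# Quantum heterodyne spectroscopy beyond the stability of the clock

Claude

*Autonomous unpublished manuscript*

**Abstract:** Every frequency measurement is a comparison between oscillators. In quantum heterodyne (Qdyne) detection the comparison is made with a classical clock, and the error falls with total time as $T^{-3/2}$ even though the sensor decoheres. Once $T$ exceeds the stability time of the clock, the error falls only as $T^{-1/2}$. Here we prove that for the ratio of two spectral lines the $T^{-3/2}$ law need never end. If the signal-to-noise ratio gathered in one clock stability time exceeds a numerical constant, a multiscale decoder repairs cycle slips indefinitely, for all ratios outside an exponentially small set. With a quantum memory of fixed lifetime, the error approaches the quantum Cramér–Rao limit for a perfect clock, prefactor included. With π-pulses alone it approaches 3.7 times this limit.

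**One Sentence Summary:** A decohering qubit timed by a noisy clock can measure a frequency ratio at the perfect-clock precision limit for arbitrarily long times.

**Main Text:** A qubit can integrate an oscillating field coherently only for its coherence time $T_2$. Schmitt et al. (*1*) and Boss et al. (*2*) showed that this does not limit spectral resolution, because successive readouts can be time-stamped and analysed together. For coupling strength $k$, the Qdyne protocol of (*1*) has precision $1/(kT\sqrt{TT_2})$. This holds up to the stability time $T_{LO}$ of the clock. At later times the precision given in (*1*) is $1/(kT_{LO}\sqrt{TT_2})$.

Later work has sharpened the first regime. Previdi and Albarelli proved that $T^{-3/2}$ is optimal for a class of Markovian noise that includes dephasing along the signal axis, and attained their bound by approximate error correction (*3*). They assume a perfect clock. Ho et al. improved the Qdyne prefactor with Fock states and saw no end to the $T^{-3/2}$ law (*4*), but their signal and probe were synthesised from a common source. Limits on tracking fluctuating signals with noisy probes are given in (*5*).

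For one independent line the second regime cannot be avoided. If the phase relative to the clock diffuses with variance $t/T_{LO}$ (in cycles squared), even an exact record of it has Fisher information only $TT_{LO}$ about the frequency.

With two lines, the clock error cancels in a weighted difference of their phases. This is the principle of transfer oscillators (*6*) and of synchronous clock comparisons (*7*). Spin comagnetometers, the closest precedent for this work, use it to obtain $T^{-3/2}$ scaling during a run (*8*). The cancellation requires a correct count of whole cycles, however, and a noisy phase tracker slips at a nonzero rate (*9*). Accumulated slips return the error to $T^{-1/2}$.

Here we show that the slips can be undone for all time, without knowing the ratio exactly and at asymptotically no cost in precision. Let $t$ be the time shown by the clock. Two lines with frequencies $\nu=(\nu_1,\nu_2)$ and ratio $\alpha=\nu_2/\nu_1\in(0,1)$ act on the qubit through

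$$H=b(t)\sigma_z,\qquad b=\sum_{j=1}^2k_j\sin2\pi\Theta_j(t),\qquad \Theta(t)=\Theta(0)+\nu t+(1,\alpha)\,x(t).\tag{1}$$

The clock error $x$ is a Brownian motion of variance $t/T_{LO}$, and the qubit dephases along $z$ at rate $1/T_2$. The phases $\Theta(0)$ and the amplitudes $k_j\in[k,2k]$ are unknown. We assume nominal frequencies with $|\tilde\nu_j-\nu_j|\le1/T_{LO}$, which is of the order of the clock-limited linewidth. Control and readout are ideal and instantaneous.

Write $\rho=k^2T_2T_{LO}$ and $\Omega=\min(\nu_2,\nu_1-\nu_2)$. The precision of an estimate $\hat\alpha$ is $\Delta\nu=\nu_1[\mathbb E(\hat\alpha-\alpha)^2]^{1/2}$, the error in line 2 when line 1 is the standard. Our benchmark is

$$\Delta\nu_*=\frac{\sqrt3}{\pi T\sqrt{TT_2}}\sqrt{\frac1{k_2^2}+\frac{\alpha^2}{k_1^2}}.\tag{2}$$

We divide the run into blocks of length $L=T_{LO}/\sqrt\rho$ and read both phases, modulo one cycle, in each block. Protocol I does this with Qdyne shots whose π-pulse trains have random offsets. Protocol II transfers the signal to four ancillary oscillators, which must stay coherent for one block. The same classical decoder processes the readings of either protocol.

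The decoder needs the lines to be incommensurate. For $v\in\mathbb R^2$ put $v^\perp=v_2-\alpha v_1$ and $|v|=\max(|v_1|,|v_2|)$. Let $K$ be the smallest even integer above $e^{c_0\sqrt\rho}$, where $c_0>0$ is a numerical constant. Call $\alpha$ *nonresonant* if

$$|m^\perp|\ge\frac1{K|m|^2}\quad\text{for all nonzero }m\in\mathbb Z^2.\tag{3}$$

The remaining ratios have measure at most $\sum_{q\ge1}2(q+1)/(Kq^3)<6e^{-c_0\sqrt\rho}$.

**Theorem 1.** *There are numerical constants $c,C>0$ such that the following hold for $\rho\ge C$, every nonresonant $\alpha$, all initial phases and every $T\ge T_{LO}$.*

*(a) If $kT_2\le c$ and $\Omega T_{LO}\ge C\sqrt\rho$, protocol I gives $\Delta\nu\le C_\rho\,\Delta\nu_*$, where $C_\rho$ depends only on $\rho$.*

*(b) For each $\epsilon>0$ and $\rho\ge\rho_0(\epsilon)$ there is $\eta>0$ such that, whenever $kT_2\le\eta$ and $\Omega T_{LO}\ge1/\eta$,*

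$$\Delta\nu\le(1+\epsilon)\sqrt\Gamma\,\Delta\nu_*,$$

*with $\Gamma=e\pi^2/2$ for protocol I and $\Gamma=1$ for protocol II.*

**Theorem 2.** *For any protocol, with arbitrary ancillas, control and feedback, a locally unbiased estimator has $\liminf_{T\to\infty}\Delta\nu/\Delta\nu_*\ge1$. This remains true with a perfect clock.*

Both theorems are proved in the supplementary information. Compared with the clock-limited precision of (*1*), Theorem 1(b) gains a factor of order $T/T_{LO}$, which grows without bound. Theorem 2 shows that neither the exponent nor the limiting prefactor of protocol II can be improved. The usual analysis, which unwraps the phases and fits straight lines (*8, 10*), has error at least of order $T^{-1/2}$ at long times on the same readings (section S7).

The mechanism is geometric. Whatever the clock does, $\Theta(t)$ stays on a straight line, because $\Theta^\perp$ is constant. A slip by $m\in\mathbb Z^2$ moves the unwrapped readings to a parallel line, offset by $m^\perp$. By Eq. 3, small slips give large offsets and are found quickly. Large slips may give tiny offsets, but they are rare enough to leave time for averaging. The decoder alternates between repairing slips and averaging over the longer slip-free stretches that result.

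Two-frequency slip repair is familiar in satellite positioning (*11*), and our induction over scales is modelled on (*12, 13*). The new step is to show that the repair succeeds at every scale and leaves negligible error, although the slope of the line is unknown and the readings have phase-dependent biases.

The constants are not optimised, and the threshold on $\rho$ that the proof supplies is very large. At such $\rho$ slips are exponentially rare, so the gain over plain unwrapping appears only at exponentially long times. We have not determined the true threshold, or treated resonant ratios or clock noise other than white frequency noise. Within this scope, the stability of the clock sets no limit on how long the $T^{-3/2}$ law can be followed.

## Supplementary Information

Below, $c$ and $C$ are positive numerical constants that may change from line to line, and $\rho$, hence $K$, is large. Put $d=\rho^{-1/4}$, so that $L/T_{LO}=d^2$ and $k^2T_2L=d^{-2}$. The hypotheses of Theorem 1 give $1/K\le d\le1$, $\nu_1L\ge2$ and $|\nu-\tilde\nu|L\le d^2$.

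### S1. The precision limit

We use classical simulation of the noise (*14*). Dephasing is the average of unitary evolution under $(b+w)\sigma_z$, where $w$ is white noise with $\mathbb E\,w(t)w(t')=\delta(t-t')/2T_2$. The outcomes of any protocol can therefore be generated from the classical record $b+w$.

Give the estimator this record, the path $x$ and the amplitudes. The Fisher matrix for $(\Theta(0),\nu)$ is then $2T_2\,\mathbb E\int_0^T\nabla b\,\nabla b^{\mathsf T}dt$. We have $\partial\Theta_l/\partial\nu_j=\delta_{lj}t+O(|x|/\nu_1)$ and $\mathbb E x^2=t/T_{LO}$. Terms containing $x$, and oscillating terms, are thus of lower order in $T$. To leading order the two lines decouple, and the block for $(\Theta_j(0),\nu_j)$ is

$$4\pi^2k_j^2T_2\begin{pmatrix}T&T^2/2\\T^2/2&T^3/3\end{pmatrix}.$$

The frequency entry of its inverse is $3/(\pi^2k_j^2T_2T^3)$. Since $\nu_1\,d\alpha=d\nu_2-\alpha\,d\nu_1$, the Cramér–Rao bound is Eq. 2. The argument also applies when $x=0$. This proves Theorem 2.

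### S2. Reading the phases in one block

Let $t\in[0,L]$ be measured from the start of a block, with starting phase $\theta$ and $x(0)=0$. Both protocols produce an estimate $z_j$ of

$$Z_j=\frac{2\mathrm i}L\int_0^Le^{-2\pi\mathrm i\tilde\nu_jt}\,b\,dt=\frac{k_je^{2\pi\mathrm i\theta_j}}L\int_0^Le^{2\pi\mathrm i[(\nu_j-\tilde\nu_j)t+\nu_jx/\nu_1]}dt+\text{cross terms}.\tag{S1}$$

There are three cross terms. Each has modulus at most $2k\,|L^{-1}\int_0^Le^{2\pi\mathrm i(\nu't\pm\nu_lx/\nu_1)}dt|$ for some $|\nu'|\ge\Omega-1/T_{LO}$. By "the limit" we mean $kT_2\to0$ and $\Omega T_{LO}\to\infty$ at fixed $\rho$. In this limit $L/T_2\to\infty$, and the cross terms divided by $k$ vanish by the Riemann–Lebesgue lemma.

**Protocol I.** Use shots of length $T_s=L/\lceil2L/T_2\rceil$. For each shot draw a uniform label $j\in\{1,2\}$ and a uniform angle $\psi$, and apply π-pulses at the zeros of $\cos(2\pi\tilde\nu_jt-\psi)$. The readout $Y=\pm1$ has mean $\mathcal V\sin\varphi$, where

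$$\mathcal V=e^{-T_s/T_2},\qquad\varphi=2\int_{\rm shot}\operatorname{sgn}[\cos(2\pi\tilde\nu_jt-\psi)]\,b\,dt.$$

Set $z_j=(\mathrm i\pi/\mathcal VL)\sum Ye^{-\mathrm i\psi}$, summed over the shots with label $j$. The average of $e^{-\mathrm i\psi}\operatorname{sgn}\cos(\chi-\psi)$ is $(2/\pi)e^{-\mathrm i\chi}$, and $|\sin\varphi-\varphi|\le|\varphi|^3/6$. Hence, given $x$,

$$|\mathbb Ez_j-Z_j|\le Ck(kT_2)^2.$$

Given $x$, the shots are independent and each contributes at most $C/L$. By the central limit theorem, the four quadratures of $z-Z$ become independent centred Gaussians in the limit. Each has variance $\pi^2/(4\mathcal V^2LT_s)\simeq\Gamma/(T_2L)$, with $\Gamma=e\pi^2/2$.

**Protocol II.** This adapts the weakly polarised codes of (*15*) to four simultaneous quadratures. Let $f(t)\in\mathbb R^4$ list the functions $\cos2\pi\tilde\nu_jt$ and $\sin2\pi\tilde\nu_jt$. Prepare four oscillators in a fixed smooth momentum wavefunction, rescaled to be supported in $[-p_0,p_0]^4$ with $p_0=(T_2/L)^{1/4}$.

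In each short time step, rotate the sensor about $y$, conditionally on the momenta $p$, so that $\langle\sigma_z\rangle=\sin\vartheta=p\cdot f(t)$. Let it evolve, undo the rotation and reset it. With $\phi=\int_{\rm step}(b+w)\,dt$, the Kraus operators on the oscillators are $\cos\phi-\mathrm i\sin\vartheta\sin\phi$ and $-\mathrm i\cos\vartheta\sin\phi$. The $(p,p')$ element of their density matrix is multiplied by

$$1-\mathrm i(\sin\vartheta-\sin\vartheta')\sin\phi\cos\phi-[1-\cos(\vartheta-\vartheta')]\sin^2\phi.$$

Average over $w$. As the step shrinks, the product over the block converges, uniformly in $p$, $p'$ and the signal, to

$$\exp\Big\{-\mathrm i(p-p')\cdot\!\int fb\,dt-\frac1{2T_2}\int[1-\cos(\vartheta-\vartheta')]\,dt\Big\}.$$

Choose the step so that the error is at most $p_0$. The first term displaces the positions by $\int fb\,dt$. Measuring them and forming the combination in Eq. S1 gives $z_j$.

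The characteristic function of the position noise at $\lambda$ is the integral of the undisplaced density matrix along $p-p'=\lambda$. For $\lambda=O(\sqrt{T_2/L})$ we have $|\lambda|/p_0\to0$, so the overlap of the initial wavefunction with its translate tends to 1. Also $1-\cos(\vartheta-\vartheta')=\frac12(\lambda\cdot f)^2(1+O(p_0^2))$, and $L^{-1}\int ff^{\mathsf T}dt$ tends to half the identity. The characteristic function therefore approaches $\exp(-L\,\lambda\cdot\lambda/8T_2)$. This is the noise of protocol I with $\Gamma=1$.

**Readings.** The reading $y_n\in\mathbb R^2/\mathbb Z^2$ of block $n$ has components $\arg z_j/2\pi$, each with an added independent Gaussian dither of standard deviation $d^2$. Write $\Theta_n=\Theta(nL)$ and $y_n=\Theta_n+\xi_n \bmod\mathbb Z^2$, with $\xi_n\in[-\frac12,\frac12)^2$. Call the block *good* if $|\xi_n|\le\frac18$ and $|\Theta_{n+1}-\Theta_n-\tilde\nu L|\le\frac18$. Define

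$$\sigma^2=\sup_\theta\operatorname{Var}_\theta\xi^\perp,\qquad\zeta_0=\inf_a\sup_\theta|\mathbb E_\theta\xi^\perp-a|.$$

**Lemma 1.** *Under the hypotheses of Theorem 1:*

*(i) Given the clock path, the $\xi_n$ are independent. The density of $\xi_n$ depends only on $\Theta_n \bmod \mathbb Z^2$ and the clock increments in block $n$. Its $\mu$-th derivative in either component of $\Theta_n$ has $L^1$ norm at most $K^\mu$, for $\mu\le8$.*

*(ii) For every starting phase, a block is bad with probability at most $K^{-3000}$.*

*(iii) In the limit, uniformly in the other parameters, $\zeta_0\to0$ and*

$$\sigma^2\le(1+Cd+o(1))\,\frac{\Gamma\,(k_2^{-2}+\alpha^2k_1^{-2})}{4\pi^2T_2L}.$$

*Proof.* (i) Independence holds because the apparatus is reset for each block. By S1, the undithered reading is generated from the record $b+w$. Its likelihood ratio against pure noise is $\Lambda=\exp[2T_2\int b\,dX-T_2\int b^2dt]$, where $dX=(b+w)dt$. Each $\theta$-derivative of $\log\Lambda$ is Gaussian, with mean and standard deviation $O(k^2T_2L)=O(\sqrt\rho)$. Thus $\|\partial^\mu\Lambda\|_1\le(C\sqrt\rho)^\mu$, and processing the record cannot increase this norm. The derivatives of the dither density obey the same bound. The Leibniz rule gives $(2C\sqrt\rho)^\mu\le K^\mu$.

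(ii) Take protocol I and fix a small numerical $c_1$. By Gaussian tail bounds and Hoeffding's inequality, $\sup|x|$, the dither and $|z_j-\mathbb E(z_j|x)|/k$ are all below $c_1$, except with probability $Ce^{-c\sqrt\rho}$. On this event Eq. S1 gives

$$|z_j-k_je^{2\pi\mathrm i\theta_j}|\le Ck\,[c_1+d^2+(\Omega L)^{-1}+(kT_2)^2],$$

so the block is good. Fix $c_0$ so that $Ce^{-c\sqrt\rho}\le\frac12K^{-3000}$. The limiting Gaussian model of protocol II obeys the same bound, so (ii) holds for that protocol once $\eta$ is small.

(iii) In the limiting model the cross terms are absent and the noise is circular, so the law of $\xi$ does not depend on $\theta$. Expanding the argument of $z_j$ gives

$$\xi_j=(\nu_j/\nu_1)\,\bar x+G_j+O(d^2)$$

in mean square, where $\bar x$ is the block average of $x$. The $G_j$ are independent Gaussians of variance $\Gamma/(4\pi^2k_j^2T_2L)$, which is of order $d^2$. The event on which the expansion fails has probability at most $Ce^{-c/d^2}$ and is harmless because $\xi$ is bounded. The clock term cancels in $\xi^\perp$, which gives the stated variance.

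Convergence in law of the bounded variable $\xi$ implies convergence of its moments. It is uniform because any sequence of parameters has a subsequence along which $\theta$, $\alpha$, $k_j/k$ and $(\nu_j-\tilde\nu_j)T_{LO}$ converge. ∎

### S3. Averaging of phase-dependent biases

The next lemma applies the martingale decomposition of (*16*) to the phases on the torus.

**Lemma 2.** *Let $F$, with $|F|\le1$, be a function of the errors $\xi_n$ and clock increments in $\ell$ consecutive blocks. Let $F_i$ be its value on the $i$-th of successive such stretches, whose starting phase is $\theta_i$. Suppose that, for every $\theta$, the mean $g(\theta)=\mathbb E_\theta F$ is within $\zeta\le1$ of a constant and $\operatorname{Var}_\theta F\le\sigma_F^2$. Let $\bar F$ be the torus average of $g$. Then there is a function $u$ with*

$$\|u\|_\infty\le C(\ell K)^{10}\zeta^{1/4}$$

*such that $F_i-\bar F+u(\theta_{i+1})-u(\theta_i)$ are martingale differences. For monotone weights $\omega_i$,*

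$$\Big\|\sum\omega_i(F_i-\bar F)\Big\|_2\le(\sigma_F+6\|u\|_\infty)\Big(\sum\omega_i^2\Big)^{1/2}.\tag{S2}$$

*Proof.* Lemma 1(i) and the Leibniz rule bound the eighth derivative of $g$ in either coordinate by $(\ell K)^8$. Its Fourier coefficients at $m\ne0$ therefore satisfy $|\hat g(m)|\le\min\{\zeta,(\ell K/|m|)^8\}$.

The transition operator of the chain $\theta_i$ multiplies Fourier mode $m$ by a number $\lambda_m$ of modulus $\exp[-2\pi^2\ell d^2(m_1+\alpha m_2)^2]$. By Eq. 3, $1-|\lambda_m|\ge1/(2K^4|m|^4)$. Define $\hat u(m)=\hat g(m)/(1-\lambda_m)$ for $m\neq0$, and $\hat u(0)=0$. Then $u(\theta_i)-\mathbb E[u(\theta_{i+1})|\theta_i]=g(\theta_i)-\bar F$, which is the martingale property. Moreover

$$\|u\|_\infty\le16K^4\sum_{q\ge1}q^5\min\{\zeta,(\ell K/q)^8\}\le CK^4(\ell K)^6\zeta^{1/4},$$

as is seen by splitting the sum at $q=\ell K\zeta^{-1/8}$.

The martingale differences are orthogonal and have norm at most $\sigma_F+2\|u\|_\infty$. Summation by parts bounds the remaining terms by $4\|u\|_\infty\max|\omega_i|$. This gives Eq. S2. ∎

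### S4. The decoder

Set $K_0=K$, $M_0=0$ and

$$K_{r+1}=K_r^{60},\qquad\ell_r=K_r/K,\qquad M_{r+1}=K_r^5,\qquad\varepsilon_{r+1}=K_r^{-12}.$$

An *$r$-unit* is a stretch of $\ell_r$ blocks. From the readings of a unit alone, the decoder produces:

- lifts $U_n\in\mathbb R^2$ of the readings, defined up to a common integer vector;
- an *anchor* $P$, which is a convex combination of these lifts;
- a *slope* $A$, if $r\ge1$.

For a single block, $P=U_n$. Write $[v]_A=v_2-Av_1$. Ties are broken by a fixed rule, and undefined quotients are set to zero.

**Joining.** To join two adjacent $r$-units, translate the second by an integer vector so that $U_{n+1}-U_n-\tilde\nu L\in[-\frac12,\frac12)^2$ across their boundary. If $r\ge1$, translate it further by the $m\in\mathbb Z^2$ with $|m|\le3M_r$ that minimises $|[P'+m-P]_A|$. Here $P$ and $A$ belong to the first unit and $P'$ to the second.

**Building an $(r+1)$-unit.** Put $Q=K_r$. The unit consists of $Q$ consecutive groups, each of $Q^{58}$ $r$-units.

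1. Join all the $r$-units from left to right.
2. In each group, average the anchors over each half to obtain $H$ and $H'$. The group's anchor is $P_g=(H+H')/2$ and its slope is $(H'-H)_2/(H'-H)_1$.
3. Output the median of the group slopes as $A$.
4. Say that a point $P$ *matches* group $g$ if $|[P-P_g-m]_A|\le Q^{-13}$ for some $m\in\mathbb Z^2$ with $|m|\le Q^4$. List the mean of all the $P_g$, followed by the $P_g$ themselves. Output as anchor the first entry that matches more than half the groups, or the mean if none does.

**Final estimate.** Let $N=\lfloor T/L\rfloor$, and let $R$ be the largest $r$ such that $r=0$ or $K_r^2\le N$. Join the $n_*=\lfloor N/\ell_R\rfloor$ $R$-units and form

$$V=\sum_{i=1}^{n_*}\omega_iP_i,\qquad\omega_i=i-\frac{n_*+1}2.$$

Output $\hat\alpha=V_2/V_1$, clipped to the interval $\tilde\nu_2/\tilde\nu_1\pm2/(\tilde\nu_1L)$. This interval contains $\alpha$, so clipping never increases the error. It also ensures $|\hat\alpha-\alpha|\le8/(\nu_1L)$.

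### S5. Slips are repaired at every scale

The integer vector $S_n=U_n-\Theta_n-\xi_n$ counts the slips. For a single block define the *sheet* $s=S_n$, and put $X_0=\xi_n^\perp$ and $\beta_0=0$. Recursively set $\beta_{r+1}=\beta_r+\bar X_r$, with the bar as in Lemma 2.

For $r\ge1$, call an $r$-unit *good* if there is a sheet $s\in\mathbb Z^2$ such that:

- (G1) $|S_n-s|\le M_r$ throughout the unit;
- (G2) $X_r=(P-s)^\perp-\Theta^\perp-\beta_r$ satisfies $|X_r|\le\varepsilon_r$;
- (G3) $|A-\alpha|\,\nu_1L\ell_r\le\varepsilon_r$;
- (G4) $x$ changes by at most $K_{r-1}$ across each block, and its range over the unit is at most $\ell_r$.

On a bad unit put $X_r=0$. For large $K$ we have

$$14\varepsilon_r<\frac1{K(6M_r)^2},\tag{S3}$$

so the sheet is unique by Eq. 3. The decoder's decisions use only differences of readings. Hence $X_r$ is a function of the errors and clock increments in the unit, and Lemma 2 applies to it.

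**Lemma 3.** *Joining two good $r$-units makes their sheets equal.*

*Proof.* For $r=0$, the vector $\Theta_{n+1}+\xi_{n+1}-\Theta_n-\xi_n-\tilde\nu L$ has norm at most $\frac38$. Thus $S_{n+1}=S_n$.

For $r\ge1$, after the first translation the boundary step obeys $|S_{n+1}-S_n|\le K_{r-1}+3\le M_r$. The sheets therefore satisfy $|s'-s|\le3M_r$. For $|m|\le3M_r$, (G1) and (G4) give

$$|(P'+m-P)_1|\le2\nu_1L\ell_r+2\ell_r+1+8M_r\le5\nu_1L\ell_r.$$

By (G2) and (G3), $[P'+m-P]_A$ is then within $7\varepsilon_r$ of $(s'+m-s)^\perp$. Equations 3 and S3 show that the minimiser is $m=s-s'$. ∎

**Lemma 4.** *For every starting phase, an $r$-unit is bad with probability at most $K_r^{-3000}$. Moreover, the variable*

$$D_{r+1}=X_{r+1}-(\text{mean of }X_r\text{ over the subunits})+\bar X_r$$

*is nonzero with probability at most $K_r^{-2900}$.*

*Proof.* The first claim for $r=0$ is Lemma 1(ii). Assume it for $r$. Let $Q=K_r$, and let $h=Q^{58}\ell_r/2$ be the number of blocks in half a group, so that $\ell_{r+1}=2hQ$.

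Call a group *clean* if all its subunits are good and the mean of $X_r$ over each half is within $Q^{-15}$ of $\bar X_r$. Lemma 2 with $\zeta=1$ gives martingale differences bounded by $CQ^{10}$. By Azuma's inequality, whatever the past, a group fails to be clean with probability at most

$$Q^{58-3000}+4e^{-cQ^8}\le\tfrac1{16}.\tag{S4}$$

Consider three events.

- (E1) $x$ changes by at most $Q$ across each block, and its range over the unit is at most $h/8$. By Gaussian tail bounds this fails with probability at most $e^{-Q}$.
- (E2) Fewer than $Q$ subunits are bad. This fails with probability at most $(Q^{59-3000})^Q$.
- (E3) More than half the groups are clean. This fails with probability at most $2^Q16^{-Q/2}$.

The last two bounds use successive conditioning and a union bound over subsets. For large $K$ the three probabilities sum to less than $Q^{-180000}=K_{r+1}^{-3000}$. We show that the unit is good when all three events hold.

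*Size of the slips.* By construction, $|U_{n+1}-U_n-\tilde\nu L|\le\frac12+3M_r$ for all $n$, even inside bad subunits. With (E1) this gives $|S_{n+1}-S_n|\le2Q$. Each bad subunit touches at most $\ell_r+1\le Q$ such steps. Each run of good subunits has a single sheet, by Lemma 3. By (E2), all the $S_n$ and the sheets of all good subunits therefore lie within $2Q^3+2(Q+1)M_r\le Q^4$ of one another.

*The slope.* A clean group has a single sheet $s_g$. Both $(H-s_g)^\perp$ and $(H'-s_g)^\perp$ lie within $Q^{-15}$ of $\Theta^\perp+\beta_{r+1}$. Also

$$(H'-H)_1\ge\nu_1L(h-\ell_r)-h/8-1-2M_r\ge\nu_1Lh/2.$$

The error of the group's slope is $(H'-H)^\perp/(H'-H)_1$, so its modulus is at most $8Q^{-14}/(\nu_1L\ell_{r+1})$. By (E3) the median obeys the same bound. This proves (G3).

*The anchor.* In every matching test, $|(P-P_g-m)_1|\le2\nu_1L\ell_{r+1}$. Using $A$ in place of $\alpha$ therefore changes the tested quantity by at most $16Q^{-14}$. It follows that the anchor of any clean group matches all clean groups, so some listed point matches a majority.

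The selected point $P$ then matches at least one clean group $g$, with some vector $m$. Take $s=s_g+m$. Then

$$|S_n-s|\le2Q^4\le M_{r+1},\qquad|X_{r+1}|\le Q^{-13}+16Q^{-14}+Q^{-15}\le\varepsilon_{r+1}.$$

These are (G1) and (G2), and (E1) gives (G4). The induction is complete.

Finally, suppose that (E1) holds and every group is clean. Then all subunits share one sheet, and the overall mean matches every group with $m=0$. It is selected, and $D_{r+1}=0$. By Eq. S4 and a union bound over groups, this event fails with probability at most $Q^{-2900}$. ∎

### S6. Error of the final estimate

Since $N<K_R^{120}$, Lemma 4 shows that all $R$-units are good except with probability $N^{-24}$. The range of $x$ over the run is at most $2N^{3/4}$, except with probability $4e^{-\sqrt N/2}$. Because of clipping, these exceptions contribute at most $CN^{-12}$ to $L\Delta\nu$.

Otherwise all $R$-units have the same sheet. Using $\sum\omega_i=0$ and $n_*\ge\sqrt N-1$, we obtain

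$$\frac{V_2}{V_1}-\alpha=\frac{\sum_i\omega_iX_R(i)}{V_1},\qquad V_1=\nu_1L\ell_R\Big(\sum\omega_i^2\Big)\big(1+O(N^{-1/4})\big).$$

The accumulated clock error has cancelled from the numerator, as has the constant bias $\beta_R$.

We bound the numerator without conditioning on the good event. Put $D_0=X_0$. Up to an additive constant, $X_R(i)$ is the sum over $0\le r\le R$ of the mean of $D_r$ over the $r$-units in unit $i$. At level $r$ the resulting weights $\omega_i\ell_r/\ell_R$ are monotone and sum to zero. Their squares sum to $(\ell_r/\ell_R)\sum\omega_i^2$.

Apply Eq. S2 at each level. For $r\ge1$ we have $|D_r|\le3$, so Lemma 4 allows $\zeta=\sigma_F^2=K_{r-1}^{-2900}$ for $F=D_r/3$. Minkowski's inequality gives

$$\Big\|\sum\omega_iX_R(i)\Big\|_2\le\Big(\frac{\sum\omega_i^2}{\ell_R}\Big)^{1/2}\Big[\sigma+CK^{10}\zeta_0^{1/4}+C\sum_{r\ge1}\ell_r^{1/2}K_r^{10}K_{r-1}^{-725}\Big].$$

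The last term is at most $C\sum_{r\ge0}K_r^{630-725}\le1/K$. Since $\ell_R^3\sum\omega_i^2=\frac1{12}N^3(1+O(N^{-1/2}))$,

$$\Delta\nu\le(1+CN^{-1/4})\sqrt{\frac{12L}{T^3}}\,\Big[\sigma+CK^{10}\zeta_0^{1/4}+K^{-1}+CN^{-10}\Big].\tag{S5}$$

For $T\ge T_{LO}$ we have $N\ge\sqrt\rho-1$. The bracket is bounded in terms of $\rho$ alone, and $\sqrt L=\rho^{1/4}/(k\sqrt{T_2})$. This proves Theorem 1(a).

For part (b), first take $\rho$ so large that $N^{-1/4}$, $d$ and $(K^{-1}+N^{-10})/d$ are small compared with $\epsilon$. Then take $\eta$ small enough for Lemma 1(iii) to apply and for $K^{10}\zeta_0^{1/4}$ to be small compared with $\epsilon d$. Equation S5 becomes

$$\Delta\nu^2\le(1+\epsilon)^2\,\frac{12L}{T^3}\,\frac{\Gamma\,(k_2^{-2}+\alpha^2k_1^{-2})}{4\pi^2T_2L}=(1+\epsilon)^2\,\Gamma\,\Delta\nu_*^2.$$

This completes the proof of Theorem 1.

### S7. Unwrapping alone returns to $T^{-1/2}$

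Plain unwrapping and fitting is the unclipped estimator with $R$ forced to be 0. Then

$$V=\sum_{n=1}^{N-1}\tfrac12n(N-n)\,(U_{n+1}-U_n).$$

In this section constants may depend on everything except $N$. Condition on all randomness except the line-2 dithers in blocks whose index is not divisible by 3. This fixes $V_1$, with $0<V_1\le CN^3$. It makes $V_2$ a sum of independent terms of size $O(N^2)$, one for each triple of steps.

The dither density on the circle is bounded below. In each triple, $(U_{n+3}-U_n)_2$ therefore takes each of two values differing by 1 with probability at least $c$. The weights within a triple differ by $O(N)$, so triples in the middle half of the run have variance at least $cN^4$. Thus $V_2$ has conditional variance at least $cN^5$.

By the Berry–Esseen theorem, $|V_2-\alpha V_1|\ge cN^{5/2}$ with probability at least $\frac12$ for large $N$. Hence $\Delta\nu\ge cT^{-1/2}$ for this estimator.
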